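\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\CT{\mathop{\mathrm{CT}}}
\def\sgn{\mathop{\mathrm{sgn}}}

\begin{document}

\title{A Dyson constant term approach to the problems of\\ Makeev and Rattray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Dyson's constant term counts the solutions of an explicit system of orthogonality equations. From this count we deduce that, for $m=2,4,8,\ldots$ and every $n\geqslant2$, any $m$ masses in $\RR^{m(n+1)/2}$ admit $n$ hyperplanes every two of which cut each mass into four equal parts, and that the dimension cannot be lowered. The method gives exact answers in five further families of cases of the generalized Makeev and Rattray problems, again for every $n$.
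\end{abstract}

\section{Introduction}

Our starting point is the following identity, conjectured by Dyson \cite{Dyson} in 1962.

\begin{theorem}[Gunson, Wilson]\label{t-Dyson}
For nonnegative integers $a_1,\ldots,a_n$,
\begin{equation}\label{e-Dyson}
\CT_x\prod_{1\leqslant i<j\leqslant n}\Big(1-\frac{x_i}{x_j}\Big)^{a_i}\Big(1-\frac{x_j}{x_i}\Big)^{a_j}
=\frac{(a_1+\cdots+a_n)!}{a_1!\cdots a_n!},
\end{equation}
where $\CT_x$ denotes the constant term in $x_1,\ldots,x_n$.
\end{theorem}

See \cite{Good,Gunson,Wilson} for the early proofs, \cite{ZB} for the $q$-analogue, and \cite{Habsieger,Kadell} for the related Habsieger--Kadell $q$-Morris identity. The Laurent series proofs of these identities by Gessel and Xin \cite{GX} and by Xin and Zhou \cite{XZ} depend on a pigeonhole argument about packing intervals of prescribed lengths. So do the interpolation proofs in \cite{KP,KN}. We replace the intervals by mutually orthogonal subspaces. The right side of \eqref{e-Dyson} then becomes the number of solutions of a system of equations. All the solutions are real, and for equal parameters the symmetric group permutes them freely. We apply these facts to two problems posed by Blagojevi\'c and Karasev \cite{BK}.

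A \emph{mass} in $\RR^d$ is a nonzero finite Borel measure that vanishes on every affine hyperplane. Two hyperplanes \emph{quadrisect} a mass if they cut it into four equal parts. A function $f(u,v)$ of two unit vectors is \emph{odd symmetric} if it is real and continuous and $f(v,u)=f(u,v)=-f(-u,v)$. For $m\geqslant1$ and $n\geqslant2$ we define three numbers.
\begin{itemize}
\item $\Delta(m,n)$ is the least $d$ such that any $m$ masses in $\RR^d$ admit $n$ hyperplanes every two of which quadrisect each mass.
\item $\Delta^\perp(m,n)$ is the least $d$ for which these hyperplanes can always be chosen mutually orthogonal.
\item $R(m,n)$ is the least $d$ such that any $m$ odd symmetric functions $f_1,\ldots,f_m$ on the unit sphere of $\RR^d$ admit orthonormal vectors $v_1,\ldots,v_n$ with $f_s(v_i,v_j)=0$ for all $s$ and all $i\ne j$.
\end{itemize}
Finding $\Delta$ and $\Delta^\perp$ is the pairwise case of the \emph{generalized Makeev problem}. Finding $R$ is the symmetric, orthonormal case of the \emph{generalized Rattray problem}. The names come from the case $m=1$.

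\begin{theorem}[Makeev \cite{Makeev}, Rattray \cite{Rattray}]\label{t-MR}
For all $n\geqslant2$ we have $\Delta^\perp(1,n)=R(1,n)=n$.
\end{theorem}

Comparing the numbers of unknowns and equations suggests the value $\lceil m(n+1)/2\rceil$ for $\Delta(m,n)$. For $n=2$ this is the two-hyperplane case of Ramos's conjecture \cite{Ramos} on the Gr\"unbaum--Hadwiger--Ramos problem. Hadwiger \cite{Hadwiger} proved $\Delta(2,2)=3$, and the conjectured value is correct whenever $m$ is within one of a power of two \cite{MVZ,BFHZ}. Frick \cite{Frick} recently showed that it is wrong for $m=6,10,14,\ldots$. For general $n$, upper bounds have been derived from computations in polynomial rings modulo $2$; see \cite{BK,MSZ,Musin}. We know of no $m>2$ for which one of the three numbers had been determined for all $n$.

Put $h(m)=\lceil m/2\rceil$, and let $H(m)$ be the least of $1,2,4,8,\ldots$ that is at least $h(m)$. Our main result is the following.

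\begin{theorem}\label{t-main}
For all $m\geqslant1$ and $n\geqslant2$,
\begin{alignat}{2}
h(m)(n-1)+m&\leqslant\Delta(m,n)&&\leqslant H(m)(n-1)+m,\label{e-1}\\
h(m+1)(n-1)+m&\leqslant\Delta^\perp(m,n)&&\leqslant H(m+1)(n-1)+m,\label{e-2}\\
h(m+1)(n-1)+1&\leqslant R(m,n)&&\leqslant H(m+1)(n-1)+1.\label{e-3}
\end{alignat}
In particular, if $k\in\{1,2,4,8,\ldots\}$, then for every $n\geqslant2$,
\begin{align*}
\Delta(2k,n)&=k(n+1), & \Delta(2k-1,n)&=k(n+1)-1,\\
\Delta^\perp(2k-1,n)&=k(n+1)-1, & \Delta^\perp(2k-2,n)&=k(n+1)-2,\\
R(2k-1,n)&=k(n-1)+1, & R(2k-2,n)&=k(n-1)+1,
\end{align*}
where $k\geqslant2$ in the two formulas with argument $2k-2$.
\end{theorem}

The case $k=1$ contains Theorem \ref{t-MR} and Hadwiger's theorem. The case $n=2$ contains the value $\Delta(2^s,2)=3\cdot2^{s-1}$ of \cite{BFHZ}. The lower bound in \eqref{e-1} also shows that the value $\lceil m(n+1)/2\rceil$ is too small whenever $m$ is odd and $n\geqslant3$.

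The new parts of the theorem are the lower bounds and the three upper bounds in the left column. The remaining upper bounds can be obtained by the known methods of \cite{BK,MSZ}. For $m=2k$ the criterion of \cite{BK} needs dimension $mn$, almost twice the true value when $n$ is large; see Remark \ref{r-mod2}. We do not determine the three numbers for every $m$. Outside the six families our bounds differ by a factor less than two.

We deform an arbitrary instance of the problem to a model whose solutions can be listed. This strategy is standard. The proof of Rattray's theorem in \cite{BK} uses the eigenvectors of a symmetric matrix as the model, and \cite{BFHZ} uses masses on the moment curve. The difficulty is to find a model that works for many functions and many vectors at once. Ours is built from polynomial multiplication, which Hopf \cite{Hopf} used for two vectors. Its number of unordered solutions is the equal parameter case of \eqref{e-Dyson} divided by $n!$, and this is odd exactly when the parameter is a power of two. Karasev and Petrov \cite{KP} used \eqref{e-Dyson} to evaluate a topological obstruction. Here the identity itself comes out of the count, so we also obtain a short topological proof of Theorem \ref{t-Dyson}. For the lower bounds we use Gaussian masses, as Frick \cite{Frick} did for two hyperplanes; see also \cite{Soberon}.

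Section \ref{s-2} reduces Theorem \ref{t-main} to three lemmas. The counting lemma, and with it Dyson's identity, is proved in Section \ref{s-3}. The zero lemma is proved in Section \ref{s-4} and the packing lemma in Section \ref{s-5}.

\section{Proof of the main theorem}\label{s-2}

Let $K$ be $\RR$ or $\CC$. For a finite set $P$ of real numbers and polynomials $u,v\in K[z]$, put
\begin{equation}\label{e-B}
B_r(u,v)=\sum_{p\in P}p^r\,u(p)\,\overline{v(p)},\qquad r=0,1,2,\ldots.
\end{equation}
Let $n\geqslant2$, let $a_1,\ldots,a_n$ be positive integers with sum $\sigma$, and suppose that $|P|=\sigma$. Let $E_i$ be the space of polynomials over $K$ of degree at most $\sigma-a_i$. We consider the system
\begin{equation}\label{e-system}
B_r(v_i,v_j)=0,\qquad 1\leqslant i<j\leqslant n,\quad 0\leqslant r<a_i+a_j,
\end{equation}
on the product of projective spaces $\PP(E_1)\times\cdots\times\PP(E_n)$. It has $(n-1)\sigma$ equations, which is the dimension of the product over $K$. A solution is \emph{nondegenerate} if the real derivative of the system at that solution is invertible.

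\begin{lem}[Counting Lemma]\label{l-count}
The system \eqref{e-system} has the following properties.
\begin{itemize}
\item[\emph{(i)}] Up to scalar factors, its solutions are exactly the tuples
\begin{equation}\label{e-solution}
v_i=\prod_{p\in P\setminus S_i}(z-p),\qquad i=1,\ldots,n,
\end{equation}
where $(S_1,\ldots,S_n)$ runs over the ordered partitions of $P$ with $|S_i|=a_i$.
\item[\emph{(ii)}] Every solution is nondegenerate. If $K=\CC$, every solution has local index $(-1)^{\varepsilon}$, where $\varepsilon=\sum_{i<j}a_i$.
\end{itemize}
\end{lem}

The real equal parameter case of Lemma \ref{l-count} leads to a theorem of Borsuk--Ulam type, which gives all the upper bounds.

\begin{lem}[Zero Lemma]\label{l-zero}
Let $k\in\{1,2,4,\ldots\}$, $n\geqslant2$ and $l\geqslant0$, and let $S$ be the unit sphere in $\RR^{k(n-1)+l+1}$. Let $g_1,\ldots,g_l$ be odd continuous real functions on $S$. Let $f_0,\ldots,f_{2k-1}$ be odd symmetric functions on $S\times S$, with $f_0(u,u)>0$ for all $u\in S$. Then there are $v_1,\ldots,v_n\in S$ such that
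\[
g_t(v_i)=0\quad\text{for all }t,i,\qquad f_r(v_i,v_j)=0\quad\text{for all }r\text{ and all }i\ne j.
\]
\end{lem}

The lower bounds come from the same forms on a space of one dimension less.

\begin{lem}[Packing Lemma]\label{l-pack}
For all $k\geqslant1$ and $n\geqslant2$ there are positive definite symmetric bilinear forms $B_0,\ldots,B_{2k-2}$ on $\RR^{k(n-1)}$ such that no $n$ nonzero vectors are mutually orthogonal for all of them.
\end{lem}

Each of the three properties defining $\Delta$, $\Delta^\perp$ and $R$ passes from $d$ to $d+1$. For masses, project orthogonally to $\RR^d$ and pull the hyperplanes back. For functions, restrict them to a subsphere. Hence each lower bound needs only one counterexample, in the dimension just below the bound.

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Upper bounds.} Let $k=H(m)$ and $d=k(n-1)+m$, and let $\mu_1,\ldots,\mu_m$ be masses in $\RR^d$. For a unit vector $u=(u_0,u')\in\RR\times\RR^d$ put $\chi_u(x)=\sgn(u_0+\langle u',x\rangle)$. For $1\leqslant s\leqslant m$ define
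\[
g_s(u)=\int\chi_u\,d\mu_s,\qquad f_{s-1}(u,v)=\int\chi_u\chi_v\,d\mu_s.
\]
The zero set of $\chi_u$ is a hyperplane or is empty, so it is null for every $\mu_s$. By dominated convergence the functions are continuous. The $g_s$ are odd, the $f_{s-1}$ are odd symmetric, and $f_0(u,u)=\mu_1(\RR^d)>0$. Since $m\leqslant2k$, we may put $f_r=0$ for $m\leqslant r<2k$ and apply Lemma \ref{l-zero} with $l=m$.

Let $v_1,\ldots,v_n$ be the resulting vectors. As $g_1(v_i)=0$, the function $\chi_{v_i}$ is not constant, so $v_i$ defines a hyperplane. For $i\ne j$, the four regions cut out by the hyperplanes of $v_i$ and $v_j$ have measures
\[
\frac14\int(1\pm\chi_{v_i})(1\pm\chi_{v_j})\,d\mu_s=\frac14\,\mu_s(\RR^d).
\]
This proves the upper bound in \eqref{e-1}.

For \eqref{e-2} take $k=H(m+1)$ and use in addition $f_m(u,v)=\langle u',v'\rangle$, whose vanishing makes the hyperplanes orthogonal. For \eqref{e-3} take $k=H(m+1)$ and $l=0$. Let $f_0$ be the inner product, let $f_1,\ldots,f_m$ be the given functions, and let the remaining functions be zero.

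\medskip\noindent
\emph{Lower bounds.} Let $k=h(m)$ for \eqref{e-1}, and $k=h(m+1)$ for \eqref{e-2} and \eqref{e-3}. Put $e=k(n-1)$ and take the forms of Lemma \ref{l-pack}. Choose coordinates in $\RR^e$ so that $B_0$ is the standard inner product.

In case \eqref{e-3} we have $m\geqslant2k-2$. The functions $B_1,\ldots,B_{2k-2}$, padded with zero functions, show that $R(m,n)>e$.

For the other two cases choose positive definite forms $C_1,\ldots,C_m$ from the list $B_0,\ldots,B_{2k-2}$, allowing repetitions. In case \eqref{e-1} we have $m\geqslant2k-1$, and we use every form on the list. In case \eqref{e-2} we have $m\geqslant2k-2$, and we use at least $B_1,\ldots,B_{2k-2}$. In $\RR^e\times\RR^{m-1}$ choose points $c_1,\ldots,c_m$ that affinely span $\{0\}\times\RR^{m-1}$. Let $\mu_s$ be the Gaussian measure with mean $c_s$ and covariance $C_s\oplus I_{m-1}$.

Suppose that every two of some $n$ hyperplanes quadrisect each $\mu_s$. Each hyperplane then bisects each $\mu_s$, so it contains every $c_s$. Thus the $i$th hyperplane is $\{(x,y):\langle v_i,x\rangle=0\}$ for some nonzero $v_i\in\RR^e$. Under $\mu_s$, the variables $\langle v_i,x\rangle$ and $\langle v_j,x\rangle$ are centered and jointly Gaussian, with covariance $C_s(v_i,v_j)$. If $\rho$ is their correlation, then both are positive with probability
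\[
\frac14+\frac{\arcsin\rho}{2\pi}.
\]
Hence $C_s(v_i,v_j)=0$ for all $s$ and all $i\ne j$. In case \eqref{e-2}, orthogonality of the hyperplanes also gives $B_0(v_i,v_j)=0$. In both cases the $v_i$ are mutually orthogonal for $B_0,\ldots,B_{2k-2}$, contrary to Lemma \ref{l-pack}. So the required property fails in dimension $e+m-1$.

\medskip
Finally, $h(2k-1)=h(2k)=k$, and $H(2k-1)=H(2k)=k$ when $k$ is a power of two. This gives the six exact values.
\end{proof}

\section{Proof of the counting lemma}\label{s-3}

We identify a polynomial of degree less than $\sigma$ with the function that it defines on $P$. The form $B_0$ is then the standard inner product on the $\sigma$-dimensional space $K^P$. For $A\subseteq P$, we write $K^A$ for the subspace of functions supported on $A$.

\begin{proof}[Proof of property (i)]
The polynomials \eqref{e-solution} lie in the spaces $E_i$ and have disjoint supports on $P$. So they solve \eqref{e-system}.

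Conversely, let nonzero $v_i\in E_i$ solve \eqref{e-system}. Since $B_r(v_j,v_i)=\overline{B_r(v_i,v_j)}$, the equations hold for all $i\ne j$. Put
\[
U_i=\{\,g\,v_i:\ g\in K[z],\ \deg g<a_i\,\}.
\]
Every polynomial in $U_i$ has degree less than $\sigma$. Hence $U_i$ is a subspace of $K^P$ of dimension $a_i$.

Let $i\ne j$, $\deg g<a_i$ and $\deg h<a_j$. On real points, $g\overline h$ and $zg\overline h$ are polynomials of degree at most $a_i+a_j-1$. Therefore \eqref{e-system} gives
\begin{equation}\label{e-orth}
B_0(gv_i,hv_j)=0\qquad\text{and}\qquad B_0(zgv_i,hv_j)=0.
\end{equation}
By the first equation, the spaces $U_i$ are mutually orthogonal. Their dimensions add up to $\sigma$, so $K^P=U_1\oplus\cdots\oplus U_n$. By the second equation, $zU_i$ is orthogonal to every $U_j$ with $j\ne i$. Thus $U_i$, as a space of functions on $P$, is invariant under multiplication by $z$.

By Lagrange interpolation, $U_i$ is then invariant under multiplication by the indicator function of each point of $P$. It follows that $U_i=K^{S_i}$ for some $S_i\subseteq P$. The sets $S_i$ partition $P$, and $|S_i|=a_i$. The polynomial $v_i$ has degree at most $\sigma-a_i$ and vanishes at the $\sigma-a_i$ points outside $S_i$. So it is a scalar multiple of \eqref{e-solution}.
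\end{proof}

\begin{proof}[Proof of property (ii)]
Fix a solution \eqref{e-solution} and choose complements $E_i=Kv_i\oplus E_i'$. The evaluation map $E_i\to K^{P\setminus S_i}$ has kernel $Kv_i$, so by dimension it restricts to an isomorphism on $E_i'$. Write the points of $\PP(E_i)$ near $[v_i]$ as $[v_i+w_i]$ with $w_i\in E_i'$. The values
\[
y_{i,p}=w_i(p),\qquad p\in P\setminus S_i,
\]
are local coordinates. Since $v_i$ is supported on $S_i$, the linear part of $B_r(v_i+w_i,v_j+w_j)$ is
\begin{equation}\label{e-linear}
\sum_{p\in S_j}p^r\,\overline{v_j(p)}\;y_{i,p}+\sum_{p\in S_i}p^r\,v_i(p)\;\overline{y_{j,p}}.
\end{equation}

Each coordinate $y_{i,p}$ occurs for exactly one pair of indices, namely the pair $\{i,j\}$ with $p\in S_j$. The derivative is therefore block diagonal, with one block for each pair $i<j$. In the variables $y_{i,p}$ $(p\in S_j)$ and $\overline{y_{j,p}}$ $(p\in S_i)$, this block is the Vandermonde matrix
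\[
(p^r)_{\,0\leqslant r<a_i+a_j,\ p\in S_i\cup S_j}
\]
multiplied by a diagonal matrix with nonzero entries. Hence it is invertible.

For $K=\CC$, the block of $i<j$ conjugates $a_i$ coordinates and then applies a complex linear isomorphism. It thus changes orientation by $(-1)^{a_i}$. The product of these signs is $(-1)^\varepsilon$.
\end{proof}

The complex case of the lemma is Dyson's identity, as follows.

\begin{proof}[Proof of Theorem \ref{t-Dyson}]
If $a_i=0$, then $x_i$ occurs on the left of \eqref{e-Dyson} only with nonpositive exponents, and the index $i$ can be deleted. So we may assume that all $a_i$ are positive and that $n\geqslant2$.

Let $L_i$ be the tautological line bundle of the complex projective space $\PP(E_i)$, and put $x_i=c_1(L_i^*)$. Each $B_r(v_i,v_j)$ is a section of $L_i^*\otimes\overline{L_j}^{\,*}$, whose first Chern class is $x_i-x_j$. The Euler number of the system \eqref{e-system} is the sum of the local indices. By Lemma \ref{l-count} this says that
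\[
\big[x_1^{\sigma-a_1}\cdots x_n^{\sigma-a_n}\big]\prod_{i<j}(x_i-x_j)^{a_i+a_j}
=(-1)^\varepsilon\frac{\sigma!}{a_1!\cdots a_n!}.
\]
The product in \eqref{e-Dyson} equals $(-1)^\varepsilon\prod_{i<j}(x_i-x_j)^{a_i+a_j}\big/\prod_ix_i^{\sigma-a_i}$, and the theorem follows.
\end{proof}

\section{Proof of the zero lemma}\label{s-4}

We first record the parity of Dyson's constant term divided by $n!$.

\begin{lem}\label{l-parity}
For $n\geqslant2$ and $k\geqslant1$, the integer
\[
N(n,k)=\frac{(nk)!}{k!^{\,n}\,n!}=\prod_{j=1}^n\binom{jk-1}{k-1}
\]
is odd if and only if $k\in\{1,2,4,\ldots\}$.
\end{lem}

\begin{proof}
The product formula follows from $\binom{jk}{k}=j\binom{jk-1}{k-1}$. If $k=2^s$, the last $s$ binary digits of $jk-1$ are all $1$, so every factor is odd by Lucas's theorem. The factor with $j=2$ is $\frac12\binom{2k}{k}$. By Kummer's theorem, the exponent of $2$ in $\binom{2k}{k}$ is the number of ones in the binary expansion of $k$. So this factor is even for all other $k$.
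\end{proof}

\begin{proof}[Proof of Lemma \ref{l-zero}]
Let $W$ be the group of signed permutation matrices of size $n$. It acts on $S^n=S\times\cdots\times S$ by permuting the vectors and changing their signs. The action is free on the open set
\[
\Omega=\{(v_1,\ldots,v_n)\in S^n:\ v_i\ne\pm v_j\text{ for all }i\ne j\}.
\]
Let $M$ be the space of real symmetric $n\times n$ matrices with zero diagonal, on which $W$ acts by conjugation. Put $V=(\RR^n)^{\oplus l}\oplus M^{\oplus2k}$. Then
\[
\dim V=nl+2k\binom n2=n\big(k(n-1)+l\big)=\dim S^n.
\]
The vectors $(g_t(v_i))_i$ and the off-diagonal entries $f_r(v_i,v_j)$ define a continuous $W$-equivariant map $\Phi_1:S^n\to V$. We must show that $\Phi_1$ has a zero.

\medskip\noindent
\emph{The model.} Take $K=\RR$, $a_1=\cdots=a_n=k$ and $|P|=nk$ in Lemma \ref{l-count}. All the $E_i$ are then the same space $E$, of dimension $k(n-1)+1$, and $B_0$ is positive definite on $E$. Identify the ambient space of $S$ with $E\oplus\RR^l$, and write its points as $u=(u^E,u_1,\ldots,u_l)$. Define
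\begin{align*}
g^0_t(u)&=u_t,&&1\leqslant t\leqslant l,\\
f^0_0(u,v)&=B_0(u^E,v^E)+u_1v_1+\cdots+u_lv_l,\\
f^0_r(u,v)&=B_r(u^E,v^E),&&1\leqslant r<2k.
\end{align*}
These functions satisfy the hypotheses of the lemma. Let $\Phi_0:S^n\to V$ be the corresponding smooth equivariant map.

The equations $g^0_t=0$ cut out $(S\cap E)^n$ transversally. On that submanifold the remaining equations are \eqref{e-system}, pulled back by the covering $(S\cap E)^n\to\PP(E)^n$. By Lemma \ref{l-count}, $\Phi_0$ has exactly $2^n(nk)!/k!^{\,n}$ zeros. They are all nondegenerate and all lie in $\Omega$. Since $|W|=2^nn!$, they form $N(n,k)$ orbits. This number is odd by Lemma \ref{l-parity}.

\medskip\noindent
\emph{The deformation.} Put $\Phi_\tau=(1-\tau)\Phi_0+\tau\Phi_1$ for $0\leqslant\tau\leqslant1$. If $v_j=\pm v_i$ with $i\ne j$, then one coordinate of $\Phi_\tau$ is
\[
\pm\big((1-\tau)f_0^0(v_i,v_i)+\tau f_0(v_i,v_i)\big)\ne0.
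\]
So the zero set of the homotopy, which is closed in $S^n\times[0,1]$, is a compact subset of $\Omega\times[0,1]$.

Since $W$ acts freely on $\Omega$, the quotient $X=\Omega/W$ is a manifold. The maps $\Phi_\tau$ are sections of the vector bundle $\Omega\times_WV\to X$, whose rank is $\dim X$. Choose an open set $O\subset X$ with compact closure that contains the zeros of all the $\Phi_\tau$.

Suppose that $\Phi_1$ has no zero. Then the norm of the homotopy has a positive lower bound on the compact set
\[
(\partial O\times[0,1])\cup(\overline O\times\{1\}).
\]
By smooth approximation and the transversality theorem \cite[Chapters 2 and 3]{Hirsch}, we can replace the homotopy by a smooth one that equals $\Phi_0$ at $\tau=0$, is transverse to the zero section, and still has no zero on this compact set. Its zero set in $O\times[0,1]$ is a compact $1$-manifold. The boundary of this manifold consists of the $N(n,k)$ zeros of $\Phi_0$ in $X$. A compact $1$-manifold has an even number of boundary points, which is a contradiction.
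\end{proof}

\begin{remark}\label{r-mod2}\rm
The permutations in $W$ are essential. Put $D=\prod_{i<j}(x_i+x_j)\in(\ZZ/2)[x_1,\ldots,x_n]$. Using the sign changes alone, the criterion of \cite{BK} gives $\Delta(m,n)\leqslant d$ when
\[
(x_1\cdots x_n)^mD^m\notin(x_1^{d+1},\ldots,x_n^{d+1}).
\]
If $m$ is a power of two, then $D^m=\det(x_i^{m(j-1)})$, so this holds only for $d\geqslant mn$. In dimension $m(n+1)/2$ the relevant coefficient is Dyson's constant term $n!\,N(n,m/2)$ reduced modulo $2$, which is zero. Passing to $W$-orbits removes the factor $n!$.
\end{remark}

\section{Proof of the packing lemma}\label{s-5}

\begin{proof}[Proof of Lemma \ref{l-pack}]
Put $e=k(n-1)$ and $P=\{1,2,\ldots,nk-1\}$. Identify $\RR^e$ with the real polynomials of degree less than $e$, and define $B_0,\ldots,B_{2k-2}$ by \eqref{e-B}. The points of $P$ are positive and $|P|\geqslant e$, so each of these forms is positive definite.

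Suppose that nonzero $v_1,\ldots,v_n$ are mutually orthogonal for all the forms. Put $U_i=\{gv_i:\deg g<k\}$. A polynomial in $U_i$ has degree at most $(k-1)+(e-1)=nk-2$, which is less than $|P|$. So $U_i$ is a $k$-dimensional subspace of $\RR^P$. If $\deg g<k$ and $\deg h<k$, then $\deg(gh)\leqslant2k-2$, and hence $B_0(gv_i,hv_j)=0$ for $i\ne j$. We have found $n$ mutually orthogonal subspaces of dimension $k$ in a space of dimension $nk-1$. This is impossible.
\end{proof}

Since the forms above are bilinear, the two exact values of $R$ in Theorem \ref{t-main} do not change if only bilinear functions are allowed. For example, let $k$ be a power of two. Then every $2k-1$ real symmetric $d\times d$ matrices have simultaneously diagonal compressions to some $n$-dimensional subspace if and only if $d>k(n-1)$.

We close with the values of $m$ that the method does not settle.

First, let $m=2k$ with $k$ not a power of two. The model still has finitely many nondegenerate solutions, but $N(n,k)$ is even and the deformation argument gives nothing. The lower bound can indeed fail to be attained: Frick's examples \cite{Frick} show this for $n=2$ and odd $k\geqslant3$. We do not know whether $\Delta(2k,n)>k(n+1)$ for every $k$ that is not a power of two and every $n\geqslant3$.

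Second, let $m=2^s+1$ with $s\geqslant2$. The lower bound in \eqref{e-1} is attained for $n=2$ by \cite{BFHZ}. For $n\geqslant3$ we do not know whether it is attained.

\end{document}
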